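\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\GT}{\mathrm{G_T}}
\newcommand{\V}{\mathbb V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathbb M}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\bd}{\mathbf d}
\newcommand{\br}{\mathbf r}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Grass}{\mathrm{Grass}}

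\title{The homology ring of the family $\GT$ of graded Artinian
quotients of $k[x,y]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\GT$ parametrize the graded ideals $I$ of $R=k[x,y]$ with
$H(R/I)=T$. A.~Iarrobino and J.~Yam\'eogo showed that, over $\CC$, the
homology of $\GT$ is additively that of a product of small
Grassmannians, and they asked for its ring structure. We determine the
integral Chow ring of $\GT$ for every $T$ and in every characteristic.
Products of Schur polynomials of tautological bundles, indexed by the
hook code, form a $\ZZ$-basis that is unitriangular with respect to the
classes of the cells (Theorem \ref{basis}). We give its multiplication
table, and explicit generators for the ideal of relations (Theorem
\ref{relations}). We do not obtain a combinatorial rule in the basis of
cells itself. We prove that the structure constants in that basis
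include, with alternating signs, all local Euler obstructions of
Schubert varieties of type $A$ (Theorem \ref{euler}).
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, and let
$R=k[x,y]$. Fix the Hilbert function
\begin{equation}\label{T}
T=(1,2,\ldots,\mu,t_\mu,\ldots,t_j,0),\qquad
\mu\ge t_\mu\ge\cdots\ge t_j>0,
\end{equation}
of a graded Artinian quotient of $R$, and set $\delta_d=t_{d-1}-t_d$.
The graded ideals $I$ with $H(R/I)=T$ form a projective variety $\GT$,
which A.~Iarrobino showed to be smooth \cite{I}. L.~G\"ottsche
decomposed it into affine cells $\V(E)$, one for each monomial ideal
$E\in\GT$ \cite{Go}. The cell consists of the ideals with initial ideal
$E$, and it prescribes the ramification of the linear systems $I_d$ at
the point $x=0$ of $\mathbb P^1$. We write $[E]$ for the class of its
closure in the Chow ring $A^*(\GT)$. Over $\CC$ this ring is the
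integral homology ring, graded by codimension.

The main theorem of A.~Iarrobino and J.~Yam\'eogo \cite[\S3.5]{IY} is an
isomorphism of groups, for $k=\CC$,
\[
\tau:H^*(\GT)\longrightarrow
H^*\Bigl(\prod_{\mu\le d\le j}
\Grass(\delta_{d+1},1+\delta_d+\delta_{d+1})\Bigr).
\]
Their hook code attaches to $E$ and $d$ a partition $\lambda^d(E)$ with
at most $1+\delta_d$ parts, each at most $\delta_{d+1}$, and $\tau$
sends $[E]$ to the corresponding product of Schubert classes. The map
$\tau$ need not respect products. The ring is given in \cite{IY} for
$T=(1,2,\ldots,\mu,\ldots,\mu,1)$, and Yam\'eogo had found it for
$T=(1,2,3,2,1)$. The general case is left there as a problem.

For general $T$, A.~King and C.~Walter proved that the Chern classes of
the tautological bundles $\mathcal I_d$, with fibres $I_d$, generate
$A^*(\GT)$ \cite{KW}. Yam\'eogo's description of $\GT$ as a zero locus
then determines the ring implicitly, by induction on $j$
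\cite[\S4.1]{IY}. L.~Evain realized the rational equivariant Chow ring
as a subring of a product of polynomial rings \cite{Ev}. These results
give neither a basis of polynomials in the Chern classes nor generators
for the relations. We give both, over $\ZZ$.

Let $\F_d=\mathcal I_d/x\mathcal I_{d-1}$. For $d\ge\mu$ this is a
vector bundle of rank $1+\delta_d$. Let $s_\lambda$ denote the Schur
polynomial. We first show (Theorem \ref{basis})

\begin{uthm}
The classes $\sigma_E=\prod_{d=\mu}^{j}s_{\lambda^d(E)}(\F_d^\vee)$ form
a $\ZZ$-basis of $A^*(\GT)$. For an explicit total order $\prec$ on the
monomial ideals,
\[
\sigma_E=[E]+\sum_{E'\prec E}c_{E,E'}[E'],\qquad c_{E,E'}\in\ZZ .
\]
\end{uthm}

\noindent
Thus, up to a unitriangular change of basis, $\tau^{-1}$ replaces the
tautological bundle of the $d$-th small Grassmannian by $\F_d$. When
$j=\mu$ the $\sigma_E$ are the Schubert classes. Corollary \ref{table}
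gives the products $\sigma_E\sigma_{E'}$ for all $T$.

Next put $n_d=d+1-t_d$ and $n=j+2$. For $\mu\le d\le j+1$ let $z_b$,
$n_{d-1}<b\le n_d$, be variables standing for the Chern roots of $\F_d$.
Let $\Lambda\subset\ZZ[z_1,\ldots,z_n]$ be the ring of polynomials that
are symmetric in each of these groups of variables. Set
\[
f_d(u)=\prod_{n_{d-1}<b\le n_d}(u-z_b),\qquad f_{j+2}(u)=u .
\]
For $\mu\le d_1\le\cdots\le d_q\le j+1$ and $r_1,\ldots,r_q\ge0$ define
\begin{equation}\label{rho}
\rho_{\bd,\br}=
\sum_{\substack{a_1,\ldots,a_q\ \mathrm{distinct}\\ 1\le a_s\le n_{d_s}}}
\frac{\prod_s z_{a_s}^{r_s}\,f_{d_s+1}(z_{a_s})}
{\prod_{s<s',\ d_{s'}\le d_s+1}(z_{a_s}-z_{a_{s'}})} .
\end{equation}
We show (Theorem \ref{relations})

\begin{uthm}
The $\rho_{\bd,\br}$ belong to $\Lambda$, and $A^*(\GT)$ is the quotient
of $\Lambda$ by the ideal that they generate. After $n!$ is inverted,
$A^*(\GT)$ is the complete intersection defined by the $n$ relations
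\begin{equation}\label{ci}
\sum_{a=1}^{n_d}z_a^r\,f_{d+1}(z_a)=0,\qquad
\mu\le d\le j+1,\quad 0\le r\le\delta_d .
\end{equation}
\end{uthm}

The problem in \cite[\S4.2]{IY} asks for more than the ring. It asks for
a generalization of the Littlewood--Richardson rule to the basis $[E]$.
We do not give such a rule, and our last result shows what one would
have to compute. Let $E^\wedge$ be obtained from $E$ by exchanging $x$
and $y$. We show (Theorem \ref{euler})

\begin{uthm}
Let $k=\CC$. For each $N\ge2$ there are a Hilbert function $T$ and
monomial ideals $E_w\in\GT$, $w\in S_N$, such that
\[
[E_w]\cdot[E_v^\wedge]=(-1)^{\ell(w)-\ell(v)}\,\Eu_{X^v}(F_w)\,[\mathrm{point}].
\]
Here $\Eu_{X^v}(F_w)$ is the local Euler obstruction, at the coordinate
flag $F_w$, of the opposite Schubert variety $X^v$ in the variety of
complete flags of $\CC^N$.
\end{uthm}

Several of our methods come from neighbouring subjects. Finding
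relations from a presentation as a quotient goes back to G.~Ellingsrud
and S.~A.~Str{\o}mme \cite{ES}, and H.~Franzen used it for quiver moduli
\cite{Fr}. Tautological bases for framed quiver moduli were found by
M.~Reineke \cite{Re} and by Franzen and S.~Mozgovoy \cite{FM}. Our
equations for $\GT$ are of Hessenberg type, and the relations \eqref{ci}
have the same shape as those found over $\mathbb Q$ for regular
nilpotent Hessenberg varieties by H.~Abe, M.~Harada, T.~Horiguchi and
M.~Masuda \cite{AHHM}; see also \cite{Ho}.

In Section \ref{s2} we present $\GT$ as a quotient of an open set of
matrices and describe its cells by words. Section \ref{s3} contains the
basis and the relations. In Section \ref{s4} we intersect cells, and
state what remains open.

\section{Graded ideals, flags of polynomials, and cells}\label{s2}

In Section \ref{s2A} we identify $\GT$ with a variety of flags and with
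a quotient (Lemma \ref{quotient}). In Section \ref{s2B} we recover the
hook code and compute the normal weights of the cells (Lemma
\ref{cells}). We set $m_d=n_d-n_{d-1}=1+\delta_d$. Thus $n_{\mu-1}=0$,
$n_{j+1}=n$, $m_{j+2}=1$, and $m_d\ge1$ for $d\ge\mu$.

\subsection{The variety $\GT$ as a quotient}\label{s2A}

Let $W_d\subset k[y]$ be the space of polynomials of degree at most $d$.
Setting $x=1$ takes $I_d$ to a subspace $V_d\subset W_d$. Let $\Fl$ be
the variety of flags
\[
V_\mu\subset\cdots\subset V_{j+1}=W_{j+1},\qquad \dim V_d=n_d,
\]
and put $V_{\mu-1}=0$, $V_{j+2}=W_{j+2}$. Then $\GT$ is the subscheme of
$\Fl$ defined by
\begin{equation}\label{hess}
yV_d\subset V_{d+1},\qquad \mu\le d\le j+1 .
\end{equation}
Indeed, \eqref{hess} forces $V_d\subset W_d$ by descending induction,
and the flag then homogenizes to an ideal. The fibre of $\F_d$ is
$V_d/V_{d-1}$.

Fix a flag $0=K_{\mu-1}\subset K_\mu\subset\cdots\subset K_{j+1}=K$ with
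$\dim K_d=n_d$, and let $K_{j+2}=K\oplus k$. Let $\Gamma$ be the group
of automorphisms of $K\oplus k$ preserving this flag and the last
coordinate. It acts by conjugation on
\[
\MM=\Hom(K,K\oplus k)\quad\text{and on}\quad
\MM_T=\{Y\in\MM\mid YK_d\subset K_{d+1}\text{ for all }d\}.
\]
We call $Y$ \emph{regular} if no nonzero subspace $U\subset K$ satisfies
$YU\subset U$.

\begin{lemma}\label{quotient}
The regular elements of $\MM_T$ form an open set, which is a principal
$\Gamma$-bundle over $\GT$. The bundle associated to $K_d/K_{d-1}$ is
$\F_d$. The scheme $\GT$ is smooth, and it is the transversal zero
scheme of the section, defined by multiplication by $y$, of the bundle
on $\Fl$ with fibre
\[
\Hom(W_{j+1},W_{j+2})/\{Y\mid YV_d\subset V_{d+1}\text{ for all }d\}.
\]
\end{lemma}

\begin{proof}
Write $Y=(Y_0,\xi)$ with $Y_0\in\mathrm{End}\,K$ and $\xi\in K^*$. The
largest $U\subset K$ with $YU\subset U$ is the common kernel of
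$\xi,\xi Y_0,\ldots,\xi Y_0^{n-1}$. So $Y$ is regular exactly when these
forms are a basis of $K^*$.

Let $\Theta$ be the variety of isomorphisms $\theta:W_{j+2}\to K\oplus k$
that take the coefficient of $y^n$ to the last coordinate. The morphism
$\theta\mapsto\theta y\theta^{-1}$ takes $\Theta$ into the regular locus
of $\MM$, and we construct its inverse. For regular $Y$ there is a
unique $v\in K$ with $\xi Y_0^iv=0$ for $i<n-1$ and $\xi Y_0^{n-1}v=1$.
The matrix $(\xi Y_0^{a+b}v)_{0\le a,b<n}$ is antitriangular with ones
on the antidiagonal. Hence $v,Yv,\ldots,Y^{n-1}v$ is a basis of $K$, and
$Y^nv$ has last coordinate $1$. The inverse is given by
$\theta(y^i)=Y^iv$.

The map $\theta\mapsto(\theta^{-1}K_d)_d$ makes $\Theta$ a principal
$\Gamma$-bundle over $\Fl$. The section in the statement pulls back to
the linear projection $\MM\to\MM/\MM_T$, and all the assertions follow.
\end{proof}

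\subsection{The cells of $\GT$, words, and the hook code}\label{s2B}

Let $c\in\Gm$ act by $y^i\mapsto c^iy^i$. The fixed points in $\GT$ are
the monomial ideals, and
\[
\V(E)=\{I\mid \lim_{c\to\infty}c\cdot I=E\}.
\]
By the theorem of Bia{\l}ynicki-Birula \cite{BB}, $\V(E)$ is locally
closed and is equivariantly isomorphic to the part of $T_E\GT$ of
negative weight.

\begin{definition}[The word of $E$]
For $0\le i\le n$ let $e_i$ be the least $d$ with $x^{d-i}y^i\in E$, so
that $V_d=\langle y^i\mid e_i\le d\rangle$. By \eqref{hess}, the words
$e_0e_1\cdots e_n$ obtained in this way are exactly those having $m_d$
letters $d$ for $\mu\le d\le j+2$ and satisfying
\begin{equation}\label{adm}
e_{i+1}\le e_i+1,\qquad e_n=j+2 .
\end{equation}
We write $E'\prec E$ if $e'_i>e_i$ at the last position $i$ where the
two words differ.
\end{definition}

\noindent
A related encoding of partitions appears in work of N.~Loehr and
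G.~Warrington \cite{LW}.

Fix $d$ with $\mu\le d\le j$. By \eqref{adm}, each maximal run of
letters $\le d$ is followed by a letter $d+1$. So the positions carrying
letters $\le d+1$ fall into $m_{d+1}$ \emph{blocks}. Each block consists
of one letter $d+1$ together with the maximal run, possibly empty, of
letters $\le d$ just before it.

\begin{definition}[Hook code]
Let $\mathsf A_d(E)$ be the set of positions of the letter $d$. Let
$\mathsf B_d(E)$ be the set of positions that immediately precede a
block other than the first. Equivalently,
\begin{equation}\label{Bd}
\mathsf B_d=\{l<n\mid e_l>d,\ e_{l+1}\le d+1,\
e_i\le d+1\text{ for some }i\le l\}.
\end{equation}
These sets are disjoint and have sizes $m_d$ and $\delta_{d+1}$. The
partition $\lambda^d(E)$ has one part for each $i\in\mathsf A_d$, namely
$\#\{l\in\mathsf B_d\mid l>i\}$.
\end{definition}

\begin{remark}
A pair $i<l$ with $i\in\mathsf A_d$ and $l\in\mathsf B_d$ is a hook in
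the staircase of $E$, with hand $x^{d-1-i}y^i$ and foot $x^{d-l}y^l$.
Its leg is one longer than its arm. So the conjugate of $\lambda^d(E)$
is the degree-$d$ part of the hook code of $E^\wedge$. By
\cite[\S3.4]{IY} this is complementary to the code of $E$, as it should
be, since we index classes by codimension.
\end{remark}

Parts (i) and the codimension formula in (ii) below are in \cite{IY}. We
include proofs valid in every characteristic.

\begin{lemma}\label{cells}
\begin{enumerate}
\item[(i)] The map $E\mapsto(\lambda^d(E))_{\mu\le d\le j}$ is a
bijection onto the set of sequences of partitions in which $\lambda^d$
has at most $m_d$ parts, each at most $\delta_{d+1}$.
\item[(ii)] The weights of the normal space to $\V(E)$ at $E$ are the
numbers $l-i$, where $\mu\le d\le j$, $i\in\mathsf A_d$,
$l\in\mathsf B_d$ and $i<l$. In particular $\V(E)$ has codimension
$\sum_d|\lambda^d(E)|$.
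\item[(iii)] The closure of $\V(E)$ lies in
$\bigcup_{E'\preceq E}\V(E')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Deleting all copies of the smallest letter preserves \eqref{adm}. So
each word arises exactly once from the word $(j+1)\cdots(j+1)(j+2)$ by
inserting, for $d=j,\ldots,\mu$ in turn, $m_d$ letters $d$ in runs
placed just before the letters $d+1$. All such insertions preserve
\eqref{adm}. The part of $\lambda^d$ attached to $i$ is one less than
the number of letters $d+1$ to the right of $i$. Hence $\lambda^d$
records exactly the lengths of the $m_{d+1}$ runs.

(ii) The space $T_E\Fl$ has one weight $l-i$ for each pair $i,l<n$ with
$e_l>e_i$. Multiplication by $y$ has weight one. So by Lemma
\ref{quotient} the normal space to $\GT$ has one weight $l'-i-1$ for
each pair $i<n$, $l'\le n$ with $e_{l'}>e_i+1$. Put $l'=l+1$, and note
that $e_{l+1}>e_i+1$ implies $e_l>e_i$. Subtracting, we find that the
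positive weights of $T_E\GT$ are the $l-i$ with
\[
i<l<n,\qquad e_l>e_i,\qquad e_{l+1}\le e_i+1 .
\]
For $d=e_i$ these conditions say that $d\le j$, $l\in\mathsf B_d$ and
$l>i$.

(iii) The function $\dim V_d/(V_d\cap W_{i-1})$ is lower semicontinuous,
and on $\V(E)$ it equals $\#\{l\ge i\mid e_l\le d\}$. Suppose
$E'\succ E$. Let $i$ be the last position where the words differ, and
let $d=e'_i<e_i$. The function is then larger on $\V(E')$ than on
$\V(E)$, so $\V(E')$ misses the closure of $\V(E)$.
\end{proof}

\section{The homology ring of $\GT$}\label{s3}

In Section \ref{s3A} we construct the basis and multiply its elements.
In Section \ref{s3B} we find the relations. We use the equivariant Chow
groups and the localization formula of D.~Edidin and W.~Graham
\cite{EG1,EG2}.

\subsection{A basis given by the hook code}\label{s3A}

Write $A^*_{\Gm}(\mathrm{point})=\ZZ[\epsilon]$, where a line of weight
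$a$ has first Chern class $a\epsilon$. At a fixed point $E'$ the Chern
roots of $\F_d$ are the $i\epsilon$ with $i\in\mathsf A_d(E')$. Let
$[E]_{\Gm}$ be the equivariant class of the closure of $\V(E)$. By Lemma
\ref{cells},
\begin{equation}\label{tri}
[E]_{\Gm}|_{E'}=0\ \text{ for }E'\succ E,\qquad
[E]_{\Gm}|_E=\prod_d\ \prod_{i\in\mathsf A_d,\ l\in\mathsf B_d,\ i<l}
(l-i)\epsilon\ne0 .
\end{equation}
These classes span $A^*_{\Gm}(\GT)$ over $\ZZ[\epsilon]$, by excision
and Lemma \ref{cells}(iii). By \eqref{tri} they are a basis. Since
$A^*(\GT)=A^*_{\Gm}(\GT)/(\epsilon)$ \cite[\S2.3]{Br}, the classes $[E]$
are a $\ZZ$-basis of $A^*(\GT)$.

\begin{definition}\label{gamma}
Fix $E$ and $d$, and write $m=m_d$. List the elements of
$\mathsf A_d\cup\mathsf B_d$ as $a_1>a_2>\cdots$, and let
$\kappa_1<\cdots<\kappa_m$ be the indices of those in $\mathsf A_d$. Set
\begin{equation}\label{det}
s_{E,d}(u_1,\ldots,u_m)=
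\frac{\det\bigl(\prod_{p<\kappa_r}(a_p\epsilon-u_s)\bigr)_{1\le r,s\le m}}
{\prod_{s<s'}(u_s-u_{s'})} .
\end{equation}
This is a symmetric polynomial with coefficients in $\ZZ[\epsilon]$. Let
$\gamma_E\in A^*_{\Gm}(\GT)$ be the product, over $\mu\le d\le j$, of
$s_{E,d}$ evaluated on the Chern roots of $\F_d$.
\end{definition}

The polynomial \eqref{det} is a factorial Schur function (see
\cite{MoS}) whose parameters depend on $E$. The parts of $\lambda^d(E)$
are the numbers $\kappa_r-r$. So at $\epsilon=0$ it becomes
$s_{\lambda^d(E)}(-u_1,\ldots,-u_m)$, and $\gamma_E$ becomes $\sigma_E$.

\begin{lemma}\label{vanish}
We have $\gamma_E|_E=[E]_{\Gm}|_E$, and $\gamma_E|_{E'}=0$ for
$E'\succ E$.
\end{lemma}

\begin{proof}
At $E$ we substitute $u_s=a_{\kappa_s}\epsilon$ in \eqref{det}. The
entries with $s<r$ vanish, so the determinant is
$\prod_r\prod_{p<\kappa_r}(a_p-a_{\kappa_r})\epsilon$. The denominator
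cancels the factors with $a_p\in\mathsf A_d$. What remains is the $d$-th
factor in \eqref{tri}.

Now let $E'\succ E$. Let $i$ be the last position where the words
differ, and let $d=e'_i<e_i$. Then $i<n$ and $\mu\le d\le j$. We claim
that $i\in\mathsf B_d(E)$. We have $e_i>d$ and
$e_{i+1}=e'_{i+1}\le d+1$. The two words have the same letters and agree
after position $i$, so the word of $E$ has a letter $d$ before position
$i$. The claim follows from \eqref{Bd}.

Thus $i=a_p$ for an index $p$ that is not among the $\kappa_r$. Let $h$
be the number of $\kappa_r$ less than $p$. The set $\mathsf A_d(E')$
contains $a_{\kappa_1},\ldots,a_{\kappa_h}$, since the words agree after
position $i$, and it also contains $a_p$. Evaluate \eqref{det} at $E'$.
In the columns given by these $h+1$ elements, all the entries in the
rows $r>h$ vanish, because $\kappa_r>p$ there. So these columns are
dependent and the determinant is zero. The denominator is nonzero.
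\end{proof}

\begin{theorem}\label{basis}
For every $T$ and $k$, the $\gamma_E$ form a $\ZZ[\epsilon]$-basis of
$A^*_{\Gm}(\GT)$, and the classes
$\sigma_E=\prod_ds_{\lambda^d(E)}(\F_d^\vee)$ form a $\ZZ$-basis of
$A^*(\GT)$. Moreover
\begin{equation}\label{giambelli}
\sigma_E=[E]+\sum_{E'\prec E}c_{E,E'}[E'],\qquad c_{E,E'}\in\ZZ .
\end{equation}
\end{theorem}

\begin{proof}
Expand $\gamma_E$ in the basis $[E']_{\Gm}$, and let $E''$ be the
largest ideal that occurs. By \eqref{tri}, $\gamma_E$ restricts to a
nonzero class at $E''$ and to zero at all larger ideals. Lemma
\ref{vanish} shows that $E''=E$ and that the coefficient of $[E]_{\Gm}$
is $1$. So the transition matrix is unitriangular over $\ZZ[\epsilon]$.
Now set $\epsilon=0$.
\end{proof}

Let $g(E,E')$ be the value of $\gamma_E|_{E'}$ at $\epsilon=1$. It is
the integer obtained by substituting $\epsilon=1$ and the elements of
$\mathsf A_d(E')$ in \eqref{det}, and multiplying over $d$.

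\begin{corollary}[Multiplication table]\label{table}
We have $\sigma_E\sigma_{E'}=\sum\beta_{E,E'}^{E''}\sigma_{E''}$, where
$E''$ runs over the ideals whose cell has codimension
$\deg\sigma_E+\deg\sigma_{E'}$, and
\[
\beta_{E,E'}^{E''}=
\sum_{\substack{r\ge0\\ E_0\succ\cdots\succ E_r=E''}}
(-1)^r\,g(E,E_0)\,g(E',E_0)\,
\frac{g(E_0,E_1)\cdots g(E_{r-1},E_r)}{g(E_0,E_0)\cdots g(E_r,E_r)} .
\]
In particular the ring $A^*(\GT)$ does not depend on $k$.
\end{corollary}

\begin{proof}
Expand $\gamma_E\gamma_{E'}$ in the basis $\gamma_{E''}$. By homogeneity
each coefficient is an integer $\beta^{E''}$ times a power of
$\epsilon$. Restricting to $E_0$ and setting $\epsilon=1$ gives
\[
g(E,E_0)\,g(E',E_0)=\sum_{E''}\beta^{E''}g(E'',E_0).
\]
The sum over chains inverts the triangular matrix $g$. Setting
$\epsilon=0$ keeps the terms of the stated codimension.
\end{proof}

\subsection{The relations}\label{s3B}

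\begin{theorem}\label{relations}
The expressions $\rho_{\bd,\br}$ of \eqref{rho} lie in $\Lambda$. The
homomorphism $\Lambda\to A^*(\GT)$ given by the Chern classes of the
$\F_d$ is onto, and its kernel is generated by the $\rho_{\bd,\br}$. It
suffices to take $1\le q\le n$ and $r_s<n$. Over $\ZZ[1/n!]$ the kernel
is generated by the $n$ polynomials \eqref{ci}, and the ring is a
complete intersection.
\end{theorem}

\begin{proof}
The group $\Gamma$ is an extension of $\prod_d\mathrm{GL}(m_d)$ by a
split unipotent group. Hence $A^*_\Gamma(\MM_T)=\Lambda$, and principal
$\Gamma$-bundles are Zariski locally trivial. Let $\Sigma\subset\MM_T$
be the nonregular locus. Lemma \ref{quotient} and excision give an exact
sequence
\begin{equation}\label{exc}
A_*^\Gamma(\Sigma)\longrightarrow\Lambda\longrightarrow A^*(\GT)
\longrightarrow0 .
\end{equation}

We will use the following fact. A proper $\Gamma$-map that is surjective
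on points over every extension field of $k$ is surjective on equivariant
Chow groups. Indeed, by local triviality the induced maps of mixed
quotients are also surjective on such points. So every subvariety of the
target is the birational image of a subvariety of the source. If points
lift only over extensions of degree at most $n$, the same argument gives
surjectivity after inverting $n!$.

\smallskip\noindent
\emph{Step 1: the classes $\rho_{\bd,\br}$.} Let $X_\bd$ be the variety
of flags $0=U_0\subset U_1\subset\cdots\subset U_q$ with $\dim U_s=s$
and $U_s\subset K_{d_s}$. If it is empty, so is the sum \eqref{rho}.
Otherwise it is a tower of projective bundles. Then
$A^*_\Gamma(X_\bd)$ is spanned over $\Lambda$ by the monomials
$u^\br=\prod u_s^{r_s}$ with $r_s<n$, where $u_s=c_1(U_s/U_{s-1})$.

Let $h(s)$ be the largest $s'$ with $d_{s'}\le d_s+1$. Define
$Z_\bd\subset X_\bd\times\MM_T$ by the conditions
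\[
YU_s\subset U_{h(s)},\qquad s=1,\ldots,q .
\]
Where the first $s-1$ conditions hold, the $s$-th is the vanishing of
the section induced by $Y$ of the vector bundle
\[
\mathcal N_s=\Hom(U_s/U_{s-1},\,K_{d_s+1}/U_{h(s)}).
\]
Applying the localized top Chern classes of these sections in turn
\cite[\S14.1]{Fu}, we obtain a class $\zeta_\bd\in A_*^\Gamma(Z_\bd)$.
Its image in $X_\bd\times\MM_T$ is $\prod_sc_{\rm top}(\mathcal N_s)$.

We push $u^\br\zeta_\bd$ forward to $\MM_T$ by localization for the
diagonal torus of $\Gamma$. The fixed points of $X_\bd$ are the tuples
$(a_1,\ldots,a_q)$ in \eqref{rho}. Put $z_{n+1}=0$. At a fixed point,
$c_{\rm top}(\mathcal N_s)$ divided by the tangent weights of the $s$-th
stage of the tower is
\[
\frac{\prod_{b\le n_{d_s+1},\ b\notin\{a_1,\ldots,a_{h(s)}\}}(z_b-z_{a_s})}
{\prod_{b\le n_{d_s},\ b\notin\{a_1,\ldots,a_s\}}(z_b-z_{a_s})}
=\frac{\prod_{n_{d_s}<b\le n_{d_s+1}}(z_b-z_{a_s})}
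{\prod_{s<s'\le h(s)}(z_{a_{s'}}-z_{a_s})} .
\]
So the pushforward is $\pm\rho_{\bd,\br}$, which therefore lies in
$\Lambda$. Since $h(q)=q$, we have $YU_q\subset U_q$ on $Z_\bd$. Thus
$Z_\bd$ maps into $\Sigma$, and $\rho_{\bd,\br}$ vanishes in $A^*(\GT)$.

\smallskip\noindent
\emph{Step 2: they generate the kernel.} For $1\le q\le n$ let
\[
\Sigma^q=\{(U,Y)\in\Grass(q,K)\times\MM_T\mid YU\subset U\}.
\]
The largest invariant subspace of $Y$ in $K$ is defined over any field
over which $Y$ is defined. Hence
$\bigoplus_qA_*^\Gamma(\Sigma^q)\to A_*^\Gamma(\Sigma)$ is onto. By
\eqref{exc} it is enough to show that $A_*^\Gamma(\Sigma^q)$ is spanned
over $\Lambda$ by the images of the classes $u^\br\zeta_\bd$.

Say that $U$ has \emph{type} $\bd$ if $d_s$ is the least $d$ with
$\dim U\cap K_d\ge s$. Let $\Sigma_\bd\subset\Sigma^q$ be the stratum of
type $\bd$. The union of the strata of type componentwise at most $\bd$
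is closed, and it contains the image of $Z_\bd$. By excision and
induction on $\bd$, it suffices to show that the restrictions of these
images span $A_*^\Gamma(\Sigma_\bd)$.

Let $X_\bd^\circ\subset X_\bd$ be the open set where $U_q$ has type
$\bd$. The preimage of $\Sigma_\bd$ in $Z_\bd$ is the part $Z_\bd^\circ$
lying over $X_\bd^\circ$. At a point of $X^\circ_\bd$ choose vectors
$v_s\in U_s\setminus U_{s-1}$. They are part of a basis of $K$ adapted
to the flag $K_\bullet$, with $v_s\in K_{d_s}\setminus K_{d_s-1}$. So as
$Y$ runs over $\MM_T$, the vectors $Yv_s\in K_{d_s+1}$ can be prescribed
independently. It follows that each of the sections in Step 1 is
transversal to zero over $X_\bd^\circ$. Thus $Z_\bd^\circ$ is a vector
bundle over $X_\bd^\circ$, and $\zeta_\bd$ restricts to its fundamental
class. Therefore the restrictions of the $u^\br\zeta_\bd$ span
$A_*^\Gamma(Z^\circ_\bd)$ over $\Lambda$.

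Finally, let $(U,Y)\in\Sigma_\bd$. Every complete flag of $U$ refining
the flag $U\cap K_\bullet$ satisfies
\[
YU_s\subset Y(U\cap K_{d_s})\subset U\cap K_{d_s+1}=U_{h(s)} .
\]
So the proper map $Z^\circ_\bd\to\Sigma_\bd$ is surjective on points
over every field, and hence on equivariant Chow groups. This proves the
integral statement.

\smallskip\noindent
\emph{Step 3: inverting $n!$.} A nonregular $Y$ has an eigenvector in
$K$ over an extension of degree at most $n$. So over $\ZZ[1/n!]$ the
variety $\Sigma^1$ suffices in Step 2. For $q=1$ the line $U_1$ injects
into $K_d/K_{d-1}$ on $X_d^\circ$, so $f_d(u_1)=0$ there, and the
exponents $r<m_d$ suffice. These relations are \eqref{ci}. There are
$\sum m_d=n$ of them, $\Lambda$ is a polynomial ring in $n$ generators,
and the quotient is a free module of finite rank. So it is a complete
intersection.
\end{proof}

\begin{example}
Let $T=(1,2,3,2,1)$. Then $\F_3,\F_4,\F_5$ have rank two. Put
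$h=c_1(\F_5)$, $u=c_1(\F_4)$ and $v=c_2(\F_4)$, and invert $30$. The
relations \eqref{ci} with $d=5$ eliminate the Chern classes of $\F_3$.
The relation $(d,r)=(4,0)$ becomes $6c_2(\F_5)=0$. The other three give
\[
A^*(\GT)[\tfrac1{30}]=\ZZ[\tfrac1{30}][h,u,v]\big/
\bigl(h^2-uh-4v,\ \ hv,\ \ u^3+u^2h+uh^2+h^3-2uv\bigr).
\]
\end{example}

\begin{example}
The relations with $q>1$ are needed over $\ZZ$. Let $T=(1,1)$, so that
$\GT=\mathbb P^1$ and $n=3$. Modulo $z_1+z_2+z_3$, the relations with
$q=1$ in degree two are $2z_1^2-2z_2z_3$ and $2z_1^2+z_2z_3$. They leave
a cyclic group of order $6$.
\end{example}

\section{The intersection of cells}\label{s4}

We now take $k=\CC$. In Section \ref{s4A} we find cells whose closures
are modelled on conormal varieties of Schubert varieties (Proposition
\ref{model}). In Section \ref{s4B} we intersect them (Theorem
\ref{euler}). Section \ref{s4C} describes the part of the problem of
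\cite{IY} that is still open.

\subsection{Conormal varieties in the closures of cells}\label{s4A}

Fix $N\ge2$. Let $\mu=2N(N+1)$ and $j=\mu+2N-1$, and define $T$ by
\[
(\delta_\mu,\delta_{\mu+1},\ldots,\delta_{j+1})=(N,N+1,N,\ldots,N+1,N).
\]
In this section we subtract $\mu$ from all letters, and we omit the
final letter $e_n$. Write down $N+1$ copies of the run $0,1,\ldots,2N$,
leaving one free position between consecutive copies. The free positions
are
\[
i_s=s(2N+2)-1,\qquad 1\le s\le N .
\]
For $w\in S_N$ put the letter $2s-1$ in position $i_{w(s)}$, for each
$s$. The resulting word satisfies \eqref{adm}, and defines a monomial
ideal $E_w\in\GT$.

Let $M=\langle y^{i_1},\ldots,y^{i_N}\rangle$, and let
$\mathfrak g=\mathrm{End}\,M$. Let $\mathfrak b$ and $\mathfrak n^-$ be
the upper triangular and the strictly lower triangular matrices, and
$B,B^-$ the two Borel subgroups. Let $X$ be the variety of complete
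flags in $M$, and let $F_w\in X$ be the flag of the ordered basis
$y^{i_{w(1)}},\ldots,y^{i_{w(N)}}$. Put $X^v=\overline{B^-F_v}$. In the
smooth variety
\[
\tg=\{(F,S)\in X\times\mathfrak g\mid SF\subset F\}
\]
consider
\[
Z_w^\circ=\{F\in BF_w,\ S\in\mathfrak b\},\qquad
C_v^\circ=\{F\in B^-F_v,\ S\in\mathfrak n^-\},
\]
and their closures $Z_w$ and $C_v$. The pairs with $S$ nilpotent form
the cotangent bundle $T^*X$, and $C_v$ is the conormal variety of $X^v$.

The group $\Gm$ acts on $M$ and hence on $X$. We let it act on
$\mathfrak g$ by conjugation followed by multiplication by $c^{-1}$. The
$(s,s')$ entry then has weight $(s-s')(2N+2)-1$. This is negative on
$\mathfrak b$ and positive on $\mathfrak n^-$. Finally let
\[
\V^{\rm op}(E)=\{I\mid\lim_{c\to0}c\cdot I=E\}.
\]
This is the image of $\V(E^\wedge)$ under the exchange of $x$ and $y$.
Since $\mathrm{GL}_2$ is connected, its closure has class $[E^\wedge]$.

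\begin{proposition}\label{model}
There are an invariant open set $\mathcal U\subset\GT$ containing all
the $E_w$, a representation $L=L^-\oplus L^+$ of $\Gm$, with weights
negative on $L^-$ and positive on $L^+$, and an equivariant \'etale map
$\pi:\mathcal U\to\tg\times L$, such that $\pi(E_w)=((F_w,0),0)$ and
\[
\V(E_w)=\pi^{-1}(Z_w^\circ\times L^-),\qquad
\V^{\rm op}(E_v)=\pi^{-1}(C_v^\circ\times L^+).
\]
A monomial ideal lying in the closures of both $\V(E_w)$ and
$\V^{\rm op}(E_v)$ is $E_u$ for some $u\in S_N$.
\end{proposition}

\begin{proof}
Consider the pairs $b=(V_\mu,V_j)$ of subspaces of $W_\mu$ and $W_j$, of
dimensions $n_\mu=N+1$ and $n_j$, such that $W_{2N-1}V_\mu\subset V_j$.
Each ideal in $\GT$ gives such a pair, and all the $E_w$ give the same
pair $b_0$. For $0\le a\le2N-1$ put
\[
V_a^{\min}=W_aV_\mu,\qquad
V_a^{\max}=\{f\in W_{\mu+a}\mid W_{2N-1-a}\,f\subset V_j\}.
\]
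An ideal lying over $b$ satisfies
$V_a^{\min}\subset V_{\mu+a}\subset V_a^{\max}$.

At $b_0$ the space $V_a^{\min}$ is spanned by the monomials at the
letters $\le a$ of the $N+1$ runs, and
$V_a^{\max}=V_a^{\min}\oplus M$. So at $b_0$ the map
$W_a\otimes V_\mu\to W_{\mu+a}$ is injective. Since $t_j=N$, a dimension
count shows that the map $W_{\mu+a}\to(W_j/V_j)^{2N-a}$ with kernel
$V_a^{\max}$ is surjective at $b_0$. On a small invariant affine
neighbourhood $\B$ of $b_0$ in the scheme of pairs, we therefore have
the following.
\begin{itemize}
\item $\B$ is smooth. It is open in the Grassmann bundle of
$N$-dimensional subspaces of $W_j/V^{\min}_{2N-1}$ over an open set of
$\Grass(N+1,W_\mu)$.
\item The quotients $M_a=V_a^{\max}/V_a^{\min}$ are vector bundles of
rank $N$, and the inclusions induce isomorphisms $M_a\cong M_{a+1}$.
\item $M_{2N-1}=V_j/V^{\min}_{2N-1}$ is identified with $M$ by the
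projection of $W_j$ along $V^{\min}_{2N-1}$ and the monomials at the
letters $2N$.
\end{itemize}
Multiplication by $y$ commutes with the inclusions. So the maps
$y:M_a\to M_{a+1}$ all become a single endomorphism
$S_b\in\mathfrak g$. The morphism $S:\B\to\mathfrak g$ is equivariant,
and $S_{b_0}=0$.

Let $\mathcal U$ be the preimage of $\B$ in $\GT$. An ideal over $b$ is
the same as an increasing sequence of subspaces
$M'_a=V_{\mu+a}/V_a^{\min}$ of $M$, of dimensions $\lceil a/2\rceil$,
with $S_bM'_a\subset M'_{a+1}$. Since $M'_{2s-1}=M'_{2s}$, this is a
complete flag stable under $S_b$. The same description holds in
families, so
\[
\mathcal U=\B\times_{\mathfrak g}\tg .
\]

For $A\in\mathfrak g$ near $0$, define $b\in\B$ by
\[
V_\mu=\langle1\rangle+\{yf-Af\mid f\in M\},\qquad
V_j=W_{2N-1}V_\mu+M .
\]
Then $yM\subset V_\mu+M$, so $M\subset V_0^{\max}$ and $S_b=A$. Thus $S$
has a local section through $b_0$, and is a submersion at $b_0$.
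Complete the entries of $S$ to local coordinates at $b_0$ by functions
that are eigenvectors of $\Gm$. After shrinking $\B$, this gives an
equivariant \'etale map $\B\to\mathfrak g\times L$, and hence $\pi$. The
fixed point $b_0$ is isolated, so $L$ has no zero weight, and we may
assume that $b_0$ is the only fixed point of $\B$.

The set of $b$ tending to $b_0$ as $c\to\infty$ is closed in the affine
variety $\B$. By \cite{BB} it is smooth and connected, of dimension
$\dim(\mathfrak b\times L^-)$. Hence it is a connected component of the
preimage of $\mathfrak b\times L^-$. The same holds for $c\to0$ and
$\mathfrak n^-\times L^+$. Remove from $\B$ the other components of
these two preimages. The flags tending to $F_w$ as $c\to\infty$ and as
$c\to0$ form the orbits $BF_w$ and $B^-F_w$. The formulas for the two
cells follow, because both cells lie in the invariant open set
$\mathcal U$.

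Finally, let $E'$ lie in both closures. Its space $V_\mu$ lies in the
two opposite Schubert varieties of $\Grass(N+1,W_\mu)$ determined by the
space $V_\mu$ of $b_0$, and these meet only in that point. The same
holds for $V_j$. So $E'$ is a fixed point over $b_0$, and these are the
$E_u$.
\end{proof}

\subsection{Intersection numbers and Euler obstructions}\label{s4B}

Let $\mathbb T_0$ be the diagonal torus of $\mathrm{GL}(M)$. We write
$\wt$ for the product of the weights of a representation. We need the
following known formula.

\begin{lemma}\label{known}
Let $Y\subset X$ be a closed irreducible $\mathbb T_0$-stable
subvariety, and let $p\in X$ be a fixed point. The
$\mathbb T_0$-equivariant class in $T^*X$ of the conormal variety of $Y$
restricts at $(p,0)$ to $(-1)^{\dim Y}\Eu_Y(p)\,\wt(T_pX)$.
\end{lemma}

\begin{proof}
By \cite{AMSS}, in the form stated in \cite[Theorem 3.1]{MS}, the
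restriction of this class to the zero section is $(-1)^{\dim Y}$ times
the component of dimension zero of the equivariant
Chern--Schwartz--MacPherson class of the function $\Eu_Y$. By
\cite[Theorem 1]{We} and additivity, for any invariant constructible
function $\varphi$ this component restricts at $p$ to
$\varphi(p)\,\wt(T_pX)$.
\end{proof}

\begin{theorem}\label{euler}
For all $v,w\in S_N$ we have, in $A^*(\GT)$,
\[
[E_w]\cdot[E_v^\wedge]=(-1)^{\ell(w)-\ell(v)}\,\Eu_{X^v}(F_w)\,[\mathrm{point}].
\]
\end{theorem}

\begin{proof}
Put $\nu=\dim X$. We have $\dim Z_w=\nu+N$, $\dim C_v=\nu$ and
$\dim\tg=2\nu+N$. So by Proposition \ref{model} the cells $\V(E_w)$ and
$\V^{\rm op}(E_v)$ have complementary dimensions. We compute the
intersection number of their closures by localization. Only the points
$E_u$ contribute. Since $\pi$ is \'etale, the closures in $\mathcal U$
are the preimages of $Z_w\times L^-$ and $C_v\times L^+$. The weights of
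$L$ cancel, and the intersection number is
\begin{equation}\label{sum}
\sum_{u\in S_N}\frac{[Z_w]|_u\ [C_v]|_u}{\wt(T_u\tg)} ,
\end{equation}
where $u$ stands for the point $(F_u,0)$.

Our $\Gm$ acts on $\tg$ through $\mathbb T_0\times\CC^*$, where the
second factor scales $S$ with a character $\hbar$. This larger torus
preserves $Z_w$ and $C_v$. Their intersection lies in the complete
variety $X\times0$, because $\mathfrak b\cap\mathfrak n^-=0$. So the sum
\eqref{sum} for the larger torus is the degree of an equivariant class
of dimension zero on $X$. It is an integer, and we may evaluate it with
any specialization of the weights for which the denominators are
nonzero.

The ordered eigenvalues of $S$ on the quotients of $F$ define a smooth
map $\tg\to\CC^N$ with zero fibre $T^*X$. Cancelling $\hbar^N$, we may
replace $[C_v]$ by its class in $T^*X$ and the denominator by
$\wt(T_uT^*X)$. Now set $\hbar=0$. The denominator becomes
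$(-1)^\nu\wt(T_uX)^2$.

The $\mathbb T_0$-equivariant class of $Z_w$ has the same restriction at
all the points $(F_u,S)$ with $S$ diagonal, since they form an affine
space of fixed points. On $Z_w^\circ$, and hence on $Z_w$, the $s$-th
ordered eigenvalue is the diagonal entry $S_{w(s),w(s)}$. If $u\ne w$
and the entries of $S$ are distinct, then $(F_u,S)\notin Z_w$. So
$[Z_w]|_u=0$ for $u\ne w$.

Near $(F_w,0)$ the variety $Z_w$ equals $Z_w^\circ$. It meets $T^*X$
transversally there, in the conormal bundle of the cell $BF_w$ of
dimension $\ell(w)$. Hence $[Z_w]|_w=(-1)^{\ell(w)}\wt(T_wX)$. By Lemma
\ref{known}, the class of $C_v$ in $T^*X$ restricts at $w$ to
$(-1)^{\nu-\ell(v)}\Eu_{X^v}(F_w)\,\wt(T_wX)$. Substituting in
\eqref{sum} gives the formula.
\end{proof}

\noindent
The vanishing of $[Z_w]|_u$ used here is the mechanism behind the stable
envelopes of D.~Maulik and A.~Okounkov \cite[\S3.7]{MO}.

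\begin{example}
For $N=2$ we have $T=(1,2,\ldots,12,10,7,5,2)$ and $X=\mathbb P^1$. If
$w$ is the transposition, then
$[E_w]\cdot[E_{\rm id}^\wedge]=-[\mathrm{point}]$.
\end{example}

\subsection{What remains of the generalized Schubert calculus?}\label{s4C}

By Corollary \ref{table}, the only data still missing from the
multiplication table of the cells are the integers $c_{E,E'}$ in
\eqref{giambelli}. They can be computed in any given case, as follows.
Choose a basis $v_0,\ldots,v_n$ of $K\oplus k$, with $v_n$ of last
coordinate $1$, such that $K_d=\langle v_i\mid e_i\le d\rangle$. Let
\[
\MM_E=\{Y\in\MM_T\mid Yv_i\in v_{i+1}+\langle v_0,\ldots,v_i\rangle
\text{ for }i<n\}.
\]
In the notation of Lemma \ref{quotient}, the condition says that each
$\theta^{-1}(v_i)$ is monic of degree $i$. So $\Gamma\cdot\MM_E$ is the
preimage of $\V(E)$, and $[E]$ is the image in $A^*(\GT)$ of the
multidegree of the closure of $\Gamma\cdot\MM_E$. A Gr\"obner basis
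computes this multidegree.

\medskip\noindent
{\bf Problem.} Find a combinatorial description of the $c_{E,E'}$.

\medskip\noindent
By Theorem \ref{euler}, a solution for all $T$ would give one for the
local Euler obstructions of all Schubert varieties of type $A$. These
numbers are known for Grassmannian and covexillary Schubert varieties,
where they are values of Kazhdan--Lusztig polynomials \cite{BFL,Si}.
M.~Kashiwara and Y.~Saito showed that this equality fails in general
\cite{KS}, and we know of no combinatorial rule for them; see the
introduction of \cite{MS}.

\end{document}
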